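\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{main}}

\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GSS}{GrowSparseSet}

\begin{document}

\title{A constant-factor approximation for fair max-min diversification\\ with any number of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{fair max-min diversification}, the points of a metric space are divided into $m$ groups, and a prescribed number of points must be chosen from each group so that the closest two chosen points are as far apart as possible. The known algorithms that meet the quotas exactly either lose a factor growing with $m$, or run in polynomial time only when $m$ or the size of the solution is small. It has been open whether a constant factor is attainable in polynomial time.

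We give a deterministic polynomial-time $14$-approximation. It applies more generally when the chosen points must form a base of an arbitrary matroid. The algorithm adapts the degree-reduction strategy that Graf, Harris and Haxell used to find independent transversals.
\end{abstract}

\section{Introduction}\label{intro}

Let $(V,d)$ be a metric space on $n$ points, with rational distances; distinct points are allowed to have distance zero. The \emph{diversity} $\dv(I)$ of a set $I\subseteq V$ is the least distance between two distinct points of $I$. We write $B(v,\rho)=\{u\in V: d(u,v)<\rho\}$ for the open ball, and $x(A)=\sum_{v\in A}x_v$ for a vector $x$ and a set $A$.

An instance of \emph{fair max-min diversification} also specifies a partition of $V$ into \emph{groups} $V_1,\dots,V_m$ and integer \emph{quotas} $0\le k_i\le |V_i|$ with sum $k\geq 2$. A set $I$ is \emph{fair} if $|I\cap V_i|=k_i$ for all $i$, and the task is to find a fair set of maximum diversity. The fair sets are the bases of a partition matroid. We will work with any matroid $\cM$ on $V$ of rank $k\ge2$, presented by an independence oracle, and we let $\OPT$ be the maximum diversity of a base. An \emph{$\alpha$-approximation} returns a base of diversity at least $\OPT/\alpha$.

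For a single group, a greedy algorithm achieves factor $2$, and no smaller factor is possible in polynomial time unless $\mathrm P=\mathrm{NP}$ \cite{RRT}. The problem with several groups was introduced by Moumoulidou, McGregor \& Meliou \cite{MMM}, who obtained factor $3m-1$. This was improved by Addanki, McGregor, Meliou \& Moumoulidou:

\begin{theorem}[\cite{AMMM}]\label{old1}
Fair max-min diversification has a polynomial-time $(m+1)$-approximation.
\end{theorem}

Adriaens \& Tatti \cite{AT} gave a randomized algorithm with factor $O(m/\sqrt{\log m})$ for the case $k\le m$. Constant factors are available if the quotas need only hold in expectation, or if they are large and need only hold approximately \cite{AMMM,MTW}.

Three recent papers reach a constant factor with exact quotas, at a cost in runtime. Mahabadi, Narayanan \& Sivashankar \cite{MNS} obtain factor $6$ in time $2^{O(m2^m)}\poly(n)$. Ansari et al.\ \cite{Ansari} obtain factor $4$ in polynomial time for each fixed $m$, and factor $2$ for $m=2$. Mestre, Trinh \& Wirth proved the following, by adapting the proof of Haxell's theorem on independent transversals \cite{Hax95,Hax01}.

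\begin{theorem}[\cite{MTW}]\label{old2}
Fair max-min diversification has a $4$-approximation with runtime $2^{O(k)}\poly(n)$. The value $\OPT$ can be estimated within a factor $4$ in polynomial time.
\end{theorem}

They leave open whether a polynomial-time algorithm can find a fair set whose diversity is within a constant factor of $\OPT$, independent of $m$ \cite[Section 5]{MTW}. Our main theorem answers this question, for all matroids.

\begin{theorem}\label{main}
Given a finite metric space and a matroid on its points, one can find a base of diversity at least $\OPT/14$ in deterministic polynomial time.
\end{theorem}

\begin{corollary}\label{fair}
Fair max-min diversification has a deterministic $14$-approximation that meets all quotas exactly. Its runtime is polynomial in the size of the input, with no restriction on $m$ or $k$.
\end{corollary}

The approach comes from the work of Graf, Harris \& Haxell \cite{GHH}. An \emph{independent transversal} of a vertex-partitioned graph is an independent set with one vertex in each class. Graf \& Haxell \cite{GH} turned Haxell's proof into an algorithm that is efficient at constant maximum degree. In \cite{GHH} the restriction on the degree is removed by first passing to a subinstance of constant degree that is still feasible. One consequence is an efficient randomized algorithm for an independent transversal whenever some non-negative vector has mass $1$ on every class and mass at most $\delta$ on every neighbourhood, for fixed $\delta<1/2$.

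When all quotas equal $1$, our problem asks for an independent transversal in the graph joining nearby points. The result just quoted does not apply to it. The natural relaxation can put mass $1$ on an arbitrarily small ball, as happens when the instance encodes bipartite perfect matching, so no constant loss in distance produces the required slack. For the same reason we cannot afford the small errors of the random sampling used in \cite{GHH}. We keep the strategy of degree reduction, but carry it out exactly. The reduced instance will consist of just two bases, with each of their elements close to at most one other.

The proof has three steps. In Section~\ref{search}, we give a search procedure $\GSS$ for a matroid and a graph on the same ground set. When there is slack, it leads to a base that induces components of size at most two. The procedure builds on the constellations of \cite{GH} and the lazy updates of \cite{AKS,Ann}. Matroid versions of Haxell's argument appear in \cite{AB,DRZ}, and transversals with small components were studied in \cite{HST}.

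In Section~\ref{reduce}, we perform the degree reduction. The places without slack are balls of large mass, and these lie far apart. We absorb them into a new matroid on the remaining points, much as Davies, Rothvoss \& Zhang \cite{DRZ} absorb the large items in the Santa Claus problem. The difficulty is that a point chosen just inside such a ball may be close to a point chosen just outside. To resolve it, we choose two bases at once and allow them only one element in total from a ring around the ball. The ring is too wide for this element to be close to both sides. (Heavy balls and half-integral solutions are also familiar from the rounding of $k$-median relaxations \cite{CGTS}.)

In Section~\ref{lp}, we solve the reduced instance by matroid intersection and prove Theorem~\ref{main}. We also note there that both factors in Theorem~\ref{old2} can be lowered to $3$. Section~\ref{quotas} treats quotas and some variants.

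We remark that the polynomial in Theorem~\ref{main} has large degree, which we have not tried to minimize, and that the algorithms cited above give better factors when $m$ is small. The best factor attainable in polynomial time remains open; if $\mathrm P\neq\mathrm{NP}$, it lies between $2$ and $14$.

We use three standard facts about matroids with independence oracles \cite[Chapters 39--42]{Sch}.
\begin{itemize}
\item (Intersection) If $r_1,r_2$ are matroid rank functions on $E$, then the maximum size of a common independent set is $\min_{U\subseteq E}\bigl(r_1(U)+r_2(E\setminus U)\bigr)$. Such a set can be found in polynomial time.
\item (Union) If a matroid has rank function $r$, then the unions of two independent sets are the independent sets of a matroid. In it, a set $A$ has rank $\min_{U\subseteq A}\bigl(|A\setminus U|+2r(U)\bigr)$, which can be computed in polynomial time.
\item (Separation) The \emph{base polytope} $\{x\geq0: x(E)=r(E),\ x(A)\le r(A)\text{ for all }A\subseteq E\}$ has a polynomial-time separation algorithm.
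\end{itemize}

\section{GrowSparseSet}\label{search}

In this section $\cM'$ is a matroid on a set $E$, with rank function $r'$ and closure operator $\cl$, and $G$ is a graph on $E$ in which some edges are designated \emph{soft}. We write $N[Q]$ for the set consisting of $Q$ and all its neighbours, and we abbreviate $S\cup\{z\}$ and $S\setminus\{z\}$ to $S+z$ and $S-z$. The word \emph{independent} always refers to a matroid.

A set $S\subseteq E$ is \emph{sparse} if every component of $G[S]$ is a single vertex or a single soft edge. Subsets of sparse sets are sparse. For sparse $S$ and $z\notin S$, let $Q(S,z)$ be the vertex set of the component of $G[S+z]$ containing $z$. We call $z$ \emph{free} if $S+z$ is sparse, and \emph{blocked} otherwise. If $z$ is blocked, then $|Q(S,z)|\ge2$.

The procedure $\GSS$ receives a sparse independent set $S$ that is not a base, and a parameter $\lambda\geq1$. It maintains \emph{layers} $Z_1,\dots,Z_\ell$ of elements that it would like to insert into $S$. These elements are called \emph{centres}. The elements in their way form the sets
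\[
Y_i=\bigcup_{z\in Z_i}\bigl(Q(S,z)-z\bigr),\qquad Y_{<i}=Y_1\cup\dots\cup Y_{i-1}.
\]
These sets are always evaluated for the current $S$ and the current layers. The number $\beta_i$ records the size of $Y_{<i}$ at the time when layer $i$ was created.

\medskip
\begin{algorithmic}[1]
\Function{GrowSparseSet}{$S,\lambda$}
\State Set $\ell:=0$.
\Loop
  \State Set $\ell:=\ell+1$, $Z_\ell:=\emptyset$ and $\beta_\ell:=|Y_{<\ell}|$.\label{new}
  \While{some $z\notin\cl\bigl((S\setminus Y_{<\ell})\cup Z_\ell\bigr)$ lies outside $N[Q(S,z')]$ for every centre $z'$}\label{build}
    \State Add such an element $z$ to $Z_\ell$.
  \EndWhile
  \While{some layer $Z_j$ contains a free centre $z$}\label{process}
    \State Delete $z$ from $Z_j$.\label{delete}
    \If{$S+z$ is independent} \Return $S+z$.
    \EndIf
    \State Let $C$ be the unique circuit in $S+z$.
    \If{$C\cap Y_{<j}\ne\emptyset$}
      \State Choose $y\in C\cap Y_h$ with $h$ as small as possible, and set $S:=S-y+z$.\label{swap}
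    \EndIf
  \EndWhile
  \If{$\lambda|Y_{<i}|<\beta_i$ for some $i\le\ell$}\label{test}
    \State For the least such $i$, discard layers $i,\dots,\ell$ and set $\ell:=i-1$.
  \EndIf
\EndLoop
\EndFunction
\end{algorithmic}
\medskip

The slack that makes the procedure efficient is expressed by a vector $\xi$, which is used only in the analysis.

\begin{theorem}\label{sparse}
Suppose that some $\xi\in\mathbb R_{\ge0}^E$ satisfies the following conditions.
\begin{itemize}
\item[(C1)] $\xi(E\setminus F)\ge r'(E)-r'(F)$ for every $F\subseteq E$.
\item[(C2)] $\xi(N[Q(S,z)])\le 2$ for every sparse $S$ and every $z\notin S$.
\item[(C3)] $\xi(N[Q(S,z)])\le\frac23\bigl(|Q(S,z)|-1\bigr)$ for every sparse $S$ and every blocked $z\notin S$.
\end{itemize}
Then $\cM'$ has a sparse base, and one can be found deterministically in time $\poly(|E|)$.
\end{theorem}

The rest of this section proves Theorem~\ref{sparse}. We refer to one pass through the outer loop as a \emph{round}. While layer $i$ exists, we write $Z_i^0$ for its contents at the end of the loop at line~\ref{build} that built it. The first two propositions hold for every $\lambda$ and do not involve $\xi$.

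\begin{proposition}\label{inv}
Let $Z$ be the set of all centres. Until the procedure returns, the following hold.
\begin{itemize}
\item[(i)] The set $S$ is sparse and independent, and its size does not change.
\item[(ii)] The sets $S$ and $Z$ are disjoint, and each component of $G[S\cup Z]$ contains at most one centre. In particular, the sets $Q(S,z)$ for $z\in Z$ are distinct components of $G[S\cup Z]$.
\item[(iii)] While $z$ remains a centre, the set $Q(S,z)$ gains no elements.
\end{itemize}
\end{proposition}
\begin{proof}
The set $S$ changes only at line~\ref{swap}. There $S+z$ is sparse and $y$ lies on its unique circuit, which gives (i).

An element $z$ chosen at line~\ref{build} is not in $S\cup Z$. Indeed, the first condition excludes $S\setminus Y_{<\ell}$ and the second excludes $Y_{<\ell}\cup Z$. Moreover, $z$ has no neighbour in a component of $G[S\cup Z]$ containing a centre. So adding $z$ preserves (ii) and changes no other set $Q(S,z')$.

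An iteration of the loop at line~\ref{process} replaces each of $Z$ and $S\cup Z$ by a subset, and keeps $S$ and $Z$ disjoint. The same is true of discarding layers. These operations therefore preserve (ii) and (iii).
\end{proof}

Next we show that a layer loses centres no faster than the earlier layers make progress.

\begin{proposition}\label{loss}
At the end of every round, each existing layer $i$ satisfies
\[
|Z_i^0|-|Z_i|\le \beta_i-|Y_{<i}|.
\]
\end{proposition}
\begin{proof}
Put $A=S\setminus Y_{<i}$. We first check that $\cl(A)$ loses no elements while layer $i$ exists. Building or discarding later layers does not affect $A$, and line~\ref{delete} can only enlarge it.

Consider an execution of line~\ref{swap}, changing $A$ to $A'$. By Proposition~\ref{inv}(iii), we have $A'\supseteq A-y+z$. If $h<i$, then $y\notin A$ and so $A\subseteq A'$. If $h\ge i$, then the minimality of $h$ gives $C\cap Y_{<i}=\emptyset$. Hence $C-y\subseteq A'$ and $y\in\cl(A')$. In both cases $\cl(A)\subseteq\cl(A')$.

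Now suppose that $z$ is deleted from $Z_i$ at line~\ref{delete} and the procedure does not return. If line~\ref{swap} is executed, then $z$ enters $A$. Otherwise $C-z\subseteq A$. Either way, $z\in\cl(A)$ from then on.

Let $A^0$ be the value of $A$ when layer $i$ was built. By construction, $A^0$ and $Z_i^0$ are disjoint and their union is independent. We have shown that $\cl(A)$ contains $A^0\cup(Z_i^0\setminus Z_i)$. Comparing ranks gives
\[
(|S|-\beta_i)+(|Z_i^0|-|Z_i|)\le |A|=|S|-|Y_{<i}|.\qedhere
\]
\end{proof}

For the remainder of the section, assume (C1)--(C3) and take $\lambda=30/29$.

\begin{proposition}\label{large}
Every newly built layer satisfies $|Z_\ell^0|>\beta_\ell/9$.
\end{proposition}
\begin{proof}
When the loop at line~\ref{build} ends, let $F=\cl\bigl((S\setminus Y_{<\ell})\cup Z_\ell^0\bigr)$. Then $r'(F)=|S|-\beta_\ell+|Z_\ell^0|$, and the sets $N[Q(S,z)]$ for $z\in Z$ cover $E\setminus F$. As $S$ is not a base, (C1) gives
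\begin{equation}\label{cover}
1+\beta_\ell-|Z_\ell^0|\le\xi(E\setminus F)\le\sum_{z\in Z}\xi(N[Q(S,z)]).
\end{equation}
All centres in earlier layers are blocked, since the previous round completed the loop at line~\ref{process}. Their sets $Q(S,z)-z$ partition $Y_{<\ell}$, so by (C3) they contribute at most $\frac23\beta_\ell$ to the sum. By (C2), the new centres contribute at most $2|Z_\ell^0|$. Thus $3|Z_\ell^0|\ge1+\beta_\ell/3$.
\end{proof}

\begin{proposition}\label{growth}
Whenever layers $i$ and $i+1$ exist, we have $\beta_{i+1}>\lambda\beta_i$.
\end{proposition}
\begin{proof}
Consider the moment when layer $i+1$ is created. Layer $i$ has just survived the test at line~\ref{test}, so $|Y_{<i}|\ge\frac{29}{30}\beta_i$. Its centres are all blocked, so $|Y_i|\ge|Z_i|$ by Proposition~\ref{inv}(ii). Propositions~\ref{loss} and~\ref{large} now give
\[
\beta_{i+1}=|Y_{<i}|+|Y_i|\ \ge\ 2|Y_{<i}|-\beta_i+|Z_i^0|\ >\ \Bigl(\frac{29}{15}-1+\frac19\Bigr)\beta_i=\frac{47}{45}\beta_i\ \ge\ \lambda\beta_i.\qedhere
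\]
\end{proof}

\begin{lemma}\label{time}
The procedure $\GSS$ returns within $2r'(E)^{21}$ rounds.
\end{lemma}
\begin{proof}
We have $\beta_1=0$, and Proposition~\ref{growth} shows that $1\le\beta_i\le r'(E)$ for $i\ge2$. Put $\sigma_i=\lfloor\log_\lambda\beta_i\rfloor$ for $i\ge2$. Define the \emph{signature} of a round to be the sequence $(\sigma_2,\dots,\sigma_\ell,\infty)$, evaluated just after line~\ref{new}.

The signature decreases lexicographically from each round to the next. If no layer is discarded, then a finite entry takes the place of $\infty$. If layers $i,\dots,\ell$ are discarded, then $i\ge2$, and the next round creates layer $i$ again with a value of $\beta_i$ less than $1/\lambda$ times the old one. So $\sigma_i$ decreases, while the earlier entries are unchanged.

By Proposition~\ref{growth}, the finite entries of a signature are strictly increasing integers between $0$ and $\log_\lambda r'(E)$. A signature is therefore determined by its set of entries. Since $\lambda^{21}>2$, the number of signatures is at most $2^{1+\log_\lambda r'(E)}\le2r'(E)^{21}$.
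\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Each round adds at most $|E|$ centres and then processes at most $|E|$ centres, so it takes polynomial time. By Proposition~\ref{inv}(i) and Lemma~\ref{time}, a call to $\GSS$ returns in polynomial time a sparse independent set with one more element than its input. Starting from $S=\emptyset$, we reach a base after $r'(E)$ calls.
\end{proof}

\section{Degree Reduction}\label{reduce}

We return to the metric space $(V,d)$ and the matroid $\cM$ of rank $k$. Since we will choose two bases at once, we make two copies of each point. For $A\subseteq V$, put $\widehat A=A\times\{1,2\}$. The distance between elements of $\widehat V$ is the distance between their underlying points. For $A\subseteq\widehat V$, let $r(A)$ be the rank in $\cM$ of the set of underlying points. This is the rank function of a matroid $\widehat\cM$ on $\widehat V$.

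\begin{lemma}\label{two}
Let $x$ be a given rational point of the base polytope of $\cM$ such that
\begin{equation}\label{ball}
x(B(v,7))\le1\qquad\text{for all }v\in V.
\end{equation}
In deterministic polynomial time, one can find a set $D\subseteq\widehat V$ such that
\begin{itemize}
\item[(i)] $|D|=2k$, and $|A|\le2r(A)$ for every $A\subseteq D$;
\item[(ii)] each element of $D$ is at distance less than $1$ from at most one other element of $D$.
\end{itemize}
\end{lemma}

We begin the proof by locating the places without slack. Call a point $c$ \emph{heavy} if $x(B(c,2))>2/3$. Greedily choose a maximal set of heavy points whose balls $B(c,2)$ are pairwise disjoint, and call these points \emph{hubs}. The \emph{core} and the \emph{ring} of a hub $c$ are
\[
K_c=B(c,2)\qquad\text{and}\qquad R_c=B(c,4)\setminus B(c,2).
\]
Let $T$ be the set of points at distance at least $4$ from every hub. A point of $T$, or a copy of such a point, is \emph{exposed} if it is at distance less than $5$ from some hub.

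\begin{proposition}\label{geom}
The following hold.
\begin{itemize}
\item[(i)] The balls $B(c,5)$ around the hubs are pairwise disjoint.
\item[(ii)] Every hub $c$ has $x(K_c\cup R_c)\le1$ and $x(R_c)<1/3$.
\item[(iii)] Every $v\in T$ has $x(B(v,2))\le2/3$.
\item[(iv)] Every exposed $v\in T$ has $x(B(v,7)\cap T)<1/3$.
\end{itemize}
\end{proposition}
\begin{proof}
If $v\in B(c,5)$, then $B(v,7)$ contains the core $K_c$, which has mass more than $2/3$. The cores are disjoint from each other and from $T$, so (\ref{ball}) at $v$ gives (i) and (iv). Part (ii) follows from (\ref{ball}) at $c$. Finally, if $v$ is heavy, then by maximality $B(v,2)$ meets some core $K_c$. Hence $d(v,c)<4$ and $v\notin T$, which proves (iii).
\end{proof}

Put $E=\widehat T$ and $W=\widehat V\setminus E$. We define two auxiliary matroids.
\begin{itemize}
\item $\cM_2$ is the union of two copies of $\widehat\cM$. It has rank $2k$, and we denote its rank function by $r_2$. By the union formula, its bases satisfy Lemma~\ref{two}(i).
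\item $\cL$ is the laminar matroid on $W$ in which $J$ is independent if, for every hub $c$,
\begin{equation}\label{laminar}
|J\cap(\widehat K_c\cup\widehat R_c)|\le2\qquad\text{and}\qquad|J\cap\widehat R_c|\le1.
\end{equation}
Its rank function is $r_\cL(A)=\sum_c\min\bigl\{2,\ |A\cap\widehat K_c|+\min\{1,|A\cap\widehat R_c|\}\bigr\}$.
\end{itemize}

Define $\xi\in[0,1]^{\widehat V}$ by giving each copy of $v$ the value $x_v$. Then $\xi(\widehat V)=2k$, and
\begin{equation}\label{below}
\xi(A)\le r_2(A)\quad\text{for all }A\subseteq\widehat V,\qquad\qquad \xi(A)\le r_\cL(A)\quad\text{for all }A\subseteq W.
\end{equation}
The first inequality holds because $\xi(A\setminus U)\le|A\setminus U|$ and $\xi(U)\le2r(U)$ for each $U\subseteq A$. The second follows from the formula for $r_\cL$ and Proposition~\ref{geom}(ii).

We now absorb the cores and rings into a matroid on $E$. For $S\subseteq E$, let
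\[
f(S)=\max\{r_2(S\cup J): J\text{ is independent in }\cL\}.
\]

\begin{proposition}\label{induced}
The function $r'(S)=f(S)-f(\emptyset)$ is the rank function of a matroid $\cM'$ on $E$. The value $f(S)$, and a set $J$ attaining it, can be computed in polynomial time. Furthermore, $f(E)=2k$, and the restriction of $\xi$ to $E$ satisfies (C1).
\end{proposition}
\begin{proof}
The number $f(S)-r_2(S)$ is the maximum size of a common independent set of $\cL$ and the restriction of the contraction $\cM_2/S$ to $W$. Matroid intersection therefore provides the algorithm, and also the formula
\begin{equation}\label{minmax}
f(S)=\min_{U\subseteq W}\bigl(r_2(S\cup U)+r_\cL(W\setminus U)\bigr).
\end{equation}

By its definition, $f$ is integer-valued, and adding an element to $S$ increases $f(S)$ by $0$ or $1$. Let $U_1,U_2$ attain the minimum in (\ref{minmax}) for $S_1,S_2$ respectively. Use $U_1\cup U_2$ to bound $f(S_1\cup S_2)$, and use $U_1\cap U_2$ to bound $f(S_1\cap S_2)$. Since $E$ and $W$ are disjoint, the submodularity of $r_2$ and $r_\cL$ yields
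\[
f(S_1\cup S_2)+f(S_1\cap S_2)\le f(S_1)+f(S_2).
\]
So $r'$ is a matroid rank function.

For any $F\subseteq E$, combining (\ref{below}) and (\ref{minmax}) gives
\[
f(F)\ge\xi(F)+\xi(W)=2k-\xi(E\setminus F).
\]
As $f$ never exceeds $2k$, the case $F=E$ shows that $f(E)=2k$. The inequality then reads $\xi(E\setminus F)\ge r'(E)-r'(F)$.
\end{proof}

Next, define a graph $G$ on $E$. Two distinct elements $u,v$ are adjacent if $d(u,v)<1$, or if both are exposed and $d(u,v)<2$. An edge is soft if neither of its ends is exposed. In particular, an exposed element of a sparse set $S$ is isolated in $G[S]$.

\begin{proposition}\label{slack}
For this graph, the restriction of $\xi$ to $E$ satisfies (C2) and (C3).
\end{proposition}
\begin{proof}
Let $S$ be sparse, let $z\in E\setminus S$, and put $Q=Q(S,z)$. Each element of $Q$ is at most two edges from $z$, and each edge has length less than $2$. So all of $N[Q]$ is at distance less than $6$ from $z$, and (\ref{ball}) gives $\xi(N[Q])\le2$. This proves (C2), and also (C3) when $|Q|\ge4$.

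It remains to consider a blocked $z$ with $|Q|\in\{2,3\}$. Suppose first that $Q$ contains an exposed element $v$. As $Q$ is connected and has at most three elements, all of $N[Q]$ is at distance less than $6$ from $v$. Proposition~\ref{geom}(iv) gives $\xi(N[Q])<\frac23\le\frac23(|Q|-1)$.

Otherwise, every edge inside $Q$ is soft, and every edge with an end in $Q$ has length less than $1$. Since $z$ is blocked, we must have $|Q|=3$. Some $v\in Q$ is adjacent to the other two elements, so all of $N[Q]$ is at distance less than $2$ from $v$. Proposition~\ref{geom}(iii) gives $\xi(N[Q])\le\frac43=\frac23(|Q|-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{two}]
By Propositions~\ref{induced} and~\ref{slack}, we may use Theorem~\ref{sparse} to find a sparse base $S$ of $\cM'$. Then $f(S)=f(E)=2k$, so we can find a set $J$, independent in $\cL$, with $r_2(S\cup J)=2k$. Let $D$ be a base of $\cM_2$ contained in $S\cup J$. It satisfies (i).

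For (ii), let $H$ be the graph on $S\cup J$ joining distinct elements at distance less than $1$. We show that every component of $H$ has at most two vertices. This holds for a component contained in $S$, because $H[S]$ is a subgraph of $G[S]$. By Proposition~\ref{geom}(i), no edge of $H$ joins elements of $J$ belonging to different hubs. So it also holds for a component contained in $J$, by (\ref{laminar}).

Any other component contains an edge $ut$ with $u\in J$ and $t\in S$. Let $c$ be the hub with $d(u,c)<4$. Since $d(t,c)\ge4$ and $d(u,t)<1$, we have
\begin{equation}\label{crossing}
d(u,c)>3\qquad\text{and}\qquad d(t,c)<5.
\end{equation}
Thus $t$ is exposed, and $u$ is the unique element of $J\cap\widehat R_c$. We check that neither has a further neighbour in $H$.
\begin{itemize}
\item A neighbour of $u$ in $J$ would have to lie in $\widehat K_c$. This is impossible, as $d(u,c)>3$.
\item A second neighbour $t'\in S$ of $u$ would be exposed and have $d(t,t')<2$. This is impossible, as $t$ is isolated in $G[S]$.
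\item For the same reason, $t$ has no neighbour in $S$.
\item If $u'\in J$ is a neighbour of $t$ and belongs to the hub $c'$, then (\ref{crossing}) applied to $u't$ gives $d(t,c')<5$ and $u'\in\widehat R_{c'}$. Proposition~\ref{geom}(i) forces $c'=c$, and so $u'=u$.
\end{itemize}
Hence the component is $\{u,t\}$.
\end{proof}

\section{An LP for Diverse Bases}\label{lp}

We obtain the vector $x$ from the matroid version of the linear program (LP) of \cite{AMMM}. For $\gamma>0$, let $\cP_\gamma$ be the set of points $x$ in the base polytope of $\cM$ such that
\[
x(B(v,\gamma/2))\le1\qquad\text{for all }v\in V.
\]
Using the ellipsoid method, we can find a rational point of $\cP_\gamma$, or determine that it is empty, in polynomial time.

\begin{proposition}\label{round}
Given a rational $x\in\cP_\gamma$, one can find a base of $\cM$ of diversity at least $\gamma/14$ in deterministic polynomial time.
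\end{proposition}
\begin{proof}
Rescale the metric so that $\gamma=14$, and let $D$ be the set provided by Lemma~\ref{two}. By property (ii), we can partition $D$ into parts of size at most two so that elements in different parts have distance at least $1$. For $A\subseteq D$, let $p(A)$ be the number of parts that meet $A$; this is the rank function of a partition matroid. By property (i), every $U\subseteq D$ satisfies
\[
r(U)+p(D\setminus U)\ge\frac{|U|}2+\frac{|D\setminus U|}2=k.
\]
Matroid intersection therefore finds $k$ elements of $D$ that are independent in $\widehat\cM$ and lie in distinct parts. Their underlying points form a base of $\cM$ of diversity at least $1$.
\end{proof}

The main theorem, which we restate, follows.

\begin{mainagain}
Given a finite metric space and a matroid on its points, one can find a base of diversity at least $\OPT/14$ in deterministic polynomial time.
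\end{mainagain}
\begin{proof}
The value $\OPT$ is one of the pairwise distances. If it is positive, then an open ball of radius $\OPT/2$ contains at most one point of an optimal base, so the incidence vector of that base lies in $\cP_{\OPT}$.

Test $\cP_\gamma$ for every positive pairwise distance $\gamma$. If all these polytopes are empty, then $\OPT=0$ and any base will do. Otherwise, the largest such $\gamma$ with $\cP_\gamma\ne\emptyset$ is at least $\OPT$, and we apply Proposition~\ref{round} to it.
\end{proof}

\subsection{Estimating the Optimum}

Mestre, Trinh \& Wirth \cite{MTW} show that the factor $4$ in Theorem~\ref{old2} is the integrality gap of the LP of \cite{AMMM}. Their argument gives a better factor if one constrains certain unions of two balls instead of single balls. The procedure $\GSS$ supplies a short proof for all matroids.

\begin{theorem}\label{three}
For any matroid of rank $k$, a base of diversity at least $\OPT/3$ can be found in time $2^k$ times a polynomial. A number $\gamma$ with $\OPT\le\gamma\le3\,\OPT$ can be found in polynomial time.
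\end{theorem}
\begin{proof}
Let $\cP'_\gamma$ consist of the points $x$ in the base polytope with $x\bigl(B(u,\gamma/3)\cup B(v,\gamma/3)\bigr)\le1$ whenever $d(u,v)<\gamma/3$. Each of these sets has diameter less than $\gamma$, so $\cP'_\gamma\ne\emptyset$ for $0<\gamma\le\OPT$. As in the previous proof, it suffices to turn a point $x\in\cP'_\gamma$ into a base of diversity at least $\gamma/3$.

Apply $\GSS$ with $\cM'=\cM$ and $\lambda=1$, where $G$ joins points at distance less than $\gamma/3$ and has no soft edges. The vector $\xi=x$ satisfies (C1). If $z$ is blocked, then $Q=Q(S,z)$ induces a star with $|Q|-1$ edges, and so $x(N[Q])\le|Q|-1$. If some $Z_\ell^0$ were empty, then (\ref{cover}), which uses only (C1), would give $1+\beta_\ell\le\beta_\ell$. So every new layer is non-empty.

A layer that survives line~\ref{test} has $|Y_{<i}|=\beta_i$, and by Proposition~\ref{loss} it has lost no centres. Hence $0<\beta_2<\dots<\beta_\ell<k$. As in Lemma~\ref{time}, the sequence $(\beta_2,\dots,\beta_\ell,\infty)$ decreases lexicographically, so each call has at most $2^k$ rounds. After $k$ calls we have a base inducing no edge of $G$.
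\end{proof}

\section{Diversification with Quotas}\label{quotas}

Corollary~\ref{fair} is the case of Theorem~\ref{main} in which a set is independent when it has at most $k_i$ points in each group $V_i$. Other matroids allow other requirements. First, each quota may be replaced by a range.

\begin{corollary}
Given disjoint groups $V_1,\dots,V_m$ covering $V$ and integers $k$ and $a_i\le b_i$, call $I$ feasible if $|I|=k$ and $a_i\le|I\cap V_i|\le b_i$ for all $i$. If a feasible set exists, then maximizing diversity over feasible sets has a deterministic polynomial-time $14$-approximation.
\end{corollary}
\begin{proof}
We recall why the feasible sets are the bases of a matroid. Let $I,I'$ be feasible and let $v\in(I\setminus I')\cap V_i$. If $|I\cap V_i|\le|I'\cap V_i|$, exchange $v$ for a point of $(I'\setminus I)\cap V_i$. Otherwise, some group has $|I\cap V_j|<|I'\cap V_j|$, and we exchange $v$ for a point of $(I'\setminus I)\cap V_j$. In both cases the result is feasible. A set $A$ is contained in a feasible set exactly when $|A\cap V_i|\le b_i$ for all $i$ and $\sum_i\max\{a_i,|A\cap V_i|\}\le k$. This provides the oracle needed for Theorem~\ref{main}.
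\end{proof}

Second, the groups may overlap, provided that each chosen point represents just one of them. With unit quotas, this is the problem of \emph{distant representatives} \cite{FKP}, here for finite sets in an arbitrary metric.

\begin{corollary}
Given non-empty subsets $V_1,\dots,V_m$ of a finite metric space, the problem of choosing $v_i\in V_i$ to maximize $\min_{i\ne j}d(v_i,v_j)$ has a deterministic polynomial-time $14$-approximation.
\end{corollary}
\begin{proof}
Give each set its own copy of each of its points, with copies of the same point at distance zero. Then apply Corollary~\ref{fair} with all quotas equal to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMM} R. Addanki, A. McGregor, A. Meliou and Z. Moumoulidou. Improved approximation and scalability for fair max-min diversification. In \emph{Proc.\ ICDT}, 2022.

\bibitem{AT} F. Adriaens and N. Tatti. Fair diversity maximization with few representatives. In \emph{Proc.\ KDD}, 2025.

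\bibitem{AB} R. Aharoni and E. Berger. The intersection of a matroid and a simplicial complex. \emph{Trans.\ Amer.\ Math.\ Soc.} 358 (2006), 4895--4917.

\bibitem{Ann} C. Annamalai. Finding perfect matchings in bipartite hypergraphs. \emph{Combinatorica} 38 (2018), 1285--1307.

\bibitem{AKS} C. Annamalai, C. Kalaitzis and O. Svensson. Combinatorial algorithm for restricted max-min fair allocation. \emph{ACM Trans.\ Algorithms} 13 (2017).

\bibitem{Ansari} M. Ansari, S. Azizeddin, A. Bandari, P. Mahmoudkhan and H. Zarabi-Zadeh. Fair diversity maximization via local search. arXiv:2610.04404, 2026.

\bibitem{CGTS} M. Charikar, S. Guha, \'E. Tardos and D. B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. \emph{J.\ Comput.\ System Sci.} 65 (2002), 129--149.

\bibitem{DRZ} S. Davies, T. Rothvoss and Y. Zhang. A tale of Santa Claus, hypergraphs and matroids. In \emph{Proc.\ SODA}, 2020.

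\bibitem{FKP} J. Fiala, J. Kratochv\'il and A. Proskurowski. Systems of distant representatives. \emph{Discrete Appl.\ Math.} 145 (2005), 306--316.

\bibitem{GHH} A. Graf, D. G. Harris and P. Haxell. Algorithms for weighted independent transversals and strong colouring. In \emph{Proc.\ SODA}, 2021.

\bibitem{GH} A. Graf and P. Haxell. Finding independent transversals efficiently. \emph{Combin.\ Probab.\ Comput.} 29 (2020), 780--806.

\bibitem{Hax95} P. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.} 11 (1995), 245--248.

\bibitem{Hax01} P. Haxell. A note on vertex list colouring. \emph{Combin.\ Probab.\ Comput.} 10 (2001), 345--347.

\bibitem{HST} P. Haxell, T. Szab\'o and G. Tardos. Bounded size components---partitions and transversals. \emph{J.\ Combin.\ Theory Ser.\ B} 88 (2003), 281--297.

\bibitem{MNS} S. Mahabadi, S. Narayanan and V. Sivashankar. Local search for fair max-min diversification. arXiv:2609.36513, 2026.

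\bibitem{MTW} J. Mestre, L. K. Trinh and A. Wirth. Rounding the ball LP for fair max-min diversification. arXiv:2609.34269, 2026.

\bibitem{MMM} Z. Moumoulidou, A. McGregor and A. Meliou. Diverse data selection under fairness constraints. In \emph{Proc.\ ICDT}, 2021.

\bibitem{RRT} S. S. Ravi, D. J. Rosenkrantz and G. K. Tayi. Heuristic and special case algorithms for dispersion problems. \emph{Oper.\ Res.} 42 (1994), 299--310.

\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\end{document}
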